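\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Vol}{\operatorname{Vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{CMC foliations in every conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Riemannian metric on a closed connected $n$-manifold with Euler characteristic zero, $n\geq 2$, admits a non-minimal CMC foliation after a conformal change that is arbitrarily $C^0$-small. For $n\geq 3$ the homotopy class of the foliation can be prescribed. The conformal change cannot in general be $C^1$-small. We also prove that a taut foliation is isotopic to a minimal foliation for some metric in any given conformal class.
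\end{abstract}

\section{Introduction.}

Throughout the paper $X$ is a closed connected $n$-manifold, orientable or not, with $n\geq 2$. Foliations are $C^\infty$, of codimension one and transversely oriented. Given a metric on $X$, we write $N_\cF$ for the positive unit normal of a foliation $\cF$ and
\[
H_\cF=-\tfrac{1}{n-1}\dv N_\cF
\]
for the mean curvature of its leaves. We call $\cF$ a \emph{CMC foliation} if $H_\cF$ is constant on each leaf, and \emph{minimal} if $H_\cF=0$. Two foliations are \emph{homotopic} if their transversely oriented tangent hyperplane fields are.

Meeks and P\'erez \cite[Theorem 1.1]{MP} proved that $\chi(X)=0$ if and only if \emph{some} metric on $X$ has a CMC foliation, and that this foliation may be taken non-minimal. They attribute the orientable case to Oshikiri. Their metric is built to fit a foliation chosen beforehand, and the construction gives no control on it outside finitely many solid tori. We show that one may instead start from \emph{any} metric, keep its conformal class, and change lengths as little as desired.

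\begin{theorem}[Conformal Existence Theorem]\label{main}
Suppose that $\chi(X)=0$. For every metric $g$ on $X$ and every $\ve>0$, there is $u\in C^\infty(X)$ with $|u|<\ve$ such that $(X,e^{2u}g)$ admits a non-minimal CMC foliation $\cF$.

If $n\geq 3$ and $\cF_0$ is any foliation of $X$, then $\cF$ can be chosen homotopic to $\cF_0$, with $|N_\cF-N_{\cF_0}|<\ve$ outside a set of volume less than $\ve$ (normals and volume being those of $g$).
\end{theorem}

A manifold with a foliation has $\chi=0$ by the Poincar\'e--Hopf theorem, so we obtain the following.

\begin{corollary}
The following are equivalent, and they hold whenever $n$ is odd.
\begin{enumerate}
\item $\chi(X)=0$.
\item Every conformal class on $X$ contains a metric with a CMC foliation.
\item The metrics with a non-minimal CMC foliation are $C^0$-dense in every conformal class, and hence in the space of all metrics on $X$.
\end{enumerate}
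\end{corollary}

One step of the proof also gives a conformal version of Sullivan's theorem \cite{Su} on taut foliations.

\begin{theorem}[Conformal Tautness Theorem]\label{taut}
Let $\cF$ be a foliation of $X$ that is minimal for some metric. Then every conformal class on $X$ contains a metric for which a foliation isotopic to $\cF$ is minimal. In particular, if $n\geq4$ and $\chi(X)=0$, every conformal class contains a metric with a minimal foliation.
\end{theorem}

The isotopy is needed. By (\ref{conf}) below, no conformal change makes $\cF$ itself minimal if $N_\cF$ has an attracting closed orbit.

Our last result shows that $C^0$ cannot be replaced by $C^1$ in Theorem~\ref{main}.

\begin{theorem}[Obstruction Theorem]\label{sharp}
Suppose that $(X,g)$ has positive Ricci curvature and diameter $D$, and let $c>0$ satisfy $\frac{n-1}{n}e^{2nc}(1+cD)^n<1$. If $|u|\leq c$ and $|\nabla u|\leq c$, then $(X,e^{2u}g)$ has no non-minimal CMC foliation.
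\end{theorem}

The closest earlier results are the following. Walczak \cite{Wa} and Oshikiri \cite{Os} studied which functions are mean curvature functions of a fixed foliation when the metric is unrestricted. Gover and Wheeler \cite{GW} showed that any mean curvature can be prescribed by a conformal change locally, and they gave global versions for foliations by the level sets of a function without critical points. No such function exists on a closed manifold, where the recurrence of the normal flow is the main difficulty. The same difficulty appears in the realizability problem for electric fields of Briane, Milton and Treibergs \cite{BMT}. For restrictions that a fixed metric imposes on its CMC foliations, see \cite[Theorem 1.3]{MP} and the recent work of Sampaio and da Silva \cite{SS}. To our knowledge, neither the existence in every conformal class nor the $C^0$-density was known.

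Several ideas are borrowed. From \cite{MP} we take the plan of inserting Reeb components with collars of compact leaves and making all the remaining leaves minimal. Minimality is encoded by a transverse divergence-free field, as in \cite{Su}. Section~\ref{sec:orth} combines Nash's decomposition into primitive metrics \cite{Na} with the laminates of homogenization theory, where Marino and Spagnolo \cite{MS} showed that isotropic conductivities can imitate anisotropic ones. Producing a prescribed term with many small obstacles is in the spirit of Cioranescu and Murat \cite{CM}.

The paper is arranged as follows. Section~\ref{sec:pre} contains preliminaries. In Section~\ref{sec:glue} we glue conformal factors across a family of compact leaves, which settles the case $n=2$. In Section~\ref{sec:reeb} we construct CMC Reeb components with conformal factor close to $1$. In Section~\ref{sec:orth} we make a transverse divergence-free field orthogonal to the leaves by an isotopy, and deduce Theorem~\ref{taut}. Section~\ref{sec:main} proves Theorem~\ref{main}. There we turbularize $\cF_0$ along many thin tubes of variable radius, which act as sources and sinks and absorb the divergence of the unit normal. Theorem~\ref{sharp} is proved in Section~\ref{sec:sharp}.

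\section{Preliminaries.}\label{sec:pre}

We fix $g$ and put $m=n-1$. Norms, normals, volumes and divergences refer to $g$ unless we say otherwise. If $w>0$ and $N=N_\cF$, the mean curvature of $\cF$ in the metric $w^{-2}g$ is
\begin{equation}\label{conf}
h=N(w)+H_\cF\,w=-\tfrac1m\,w^{n}\dv(w^{-m}N).
\end{equation}

\begin{definition}
For $0<\ve<1$, an \emph{$\ve$-pair} on a domain of $X$ is a foliation $\cF$ of the domain together with a smooth function $w$ such that $|w-1|<\ve$ and the function $h$ in (\ref{conf}) is constant on each leaf.
\end{definition}

Our task is to construct $\ve$-pairs on all of $X$. We use (\ref{conf}) in two ways. Given $\cF$ and $h$, it is a linear ODE for $w$ along the orbits of $N$. And if $J$ is a divergence-free positive multiple of $N$, then $w=|J|^{-1/m}$ gives $h=0$.

For a bivector field $Q$, the vector field $(\dv Q)^i=\nabla_jQ^{ij}$ is divergence-free. We have
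\[
\dv(\phi\,V\wedge W)=\phi\dv(V\wedge W)+d\phi(W)V-d\phi(V)W.
\]

We use two theorems of Thurston. First, every transversely oriented hyperplane field on $X$ is homotopic to a foliation \cite{Th2}; in particular, foliations exist when $\chi(X)=0$. Second, a foliation of $X$ with a compact leaf $L$ such that $H^1(L;\R)=0$ is a fibration over the circle \cite{Th1}. We also recall (see \cite{CC}) that the union $U(\cF)$ of the closed transversals of $\cF$ is open, is saturated, and contains every non-compact leaf.

\begin{lemma}\label{dense}
Every foliation of $X$ can be $C^\infty$-approximated by foliations $\cF$ such that $U(\cF)$ is dense.
\end{lemma}

\begin{proof}
Let $V$ be the interior of the complement of $U$ for the given foliation, and suppose $V\neq\emptyset$. All leaves in $V$ are compact. They have trivial holonomy, since otherwise nearby leaves would spiral. By Reeb stability, each has a neighborhood $L\times[-1,1]\subset V$ foliated as a product. Choose a maximal family of such neighborhoods $L_j\times[-1,1]$ with disjoint interiors. It is countable and its union is dense in $V$.

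The foliation is not a fibration over the circle, so $L_j$ carries a closed non-exact $1$-form $\omega_j$. Let $\zeta(t)$ be smooth, positive on $(-1,1)$ and zero elsewhere. On $L_j\times[-1,1]$ replace $dt$ by the integrable form $dt+c_j\zeta(t)\omega_j$. If the $c_j>0$ are small and decrease fast enough, the corresponding changes of a global defining form have a $C^\infty$-small sum. The new leaves in $L_j\times(-1,1)$ are non-compact, and the old closed transversals persist. Hence the new set $U$ is dense.
\end{proof}

\section{Gluing, and the proof of Theorem~\ref{main} for $n=2$.}\label{sec:glue}

In this section $\Sigma\times[0,1]$ is a domain in $X$ with $\Sigma$ closed, and $\cP$ is its foliation by the slices $\Sigma\times\{t\}$, transversely oriented by $dt$.

\begin{lemma}\label{glue}
Let $(\cP,w_0)$ and $(\cP,w_1)$ be $\ve$-pairs on $\Sigma\times[0,1]$. There is a non-minimal $\ve$-pair $(\cF,w)$ on $\Sigma\times[0,1]$ that equals $(\cP,w_i)$ near $\Sigma\times\{i\}$ for $i=0,1$, with $\cF$ homotopic to $\cP$ relative to the boundary.
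\end{lemma}

\begin{proof}
Choose the product structure so that $g=a^2dt^2+g_t$. Let $h_i(t)$ be the mean curvatures of the two pairs. Add to $h_1$ a uniformly small function supported in $(\frac12,1)$, and solve (\ref{conf}) again backwards from $t=1$. This changes $w_1$ by a uniformly small amount, and not at all near $t=1$. We may therefore assume that $h_1'<0$ on a compact interval $I\subset(\frac12,1)$.

\smallskip
\emph{Step 1: approximate matching.} In this step $\bar a,\bar w_0,\bar w_1$ denote restrictions to $t=\frac12$. Fix a constant $w_*$ with $\max(\bar w_0,\bar w_1)<w_*<1+\ve$. Let $k_0,k_1\geq0$ be smooth functions with integral $1$, supported in $(-2,-1)$ and $(1,2)$ respectively. For $T$ large there is a smooth function $S(x,\tau)$ on $\Sigma\times[-T,T]$ such that
\[
\partial_\tau S>0,\qquad S=\tau\ \text{ near }\tau=\pm T,\qquad \partial_\tau S=(w_*-\bar w_i)/\bar a\ \text{ for }\tau\in\supp k_i .
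\]
For small $\delta>0$, foliate the layer $|t-\frac12|\leq\delta T$ by the graphs $t=\frac12+\delta S(\cdot,\tau)$, and keep $\cP$ elsewhere. Prescribe $h=h_0(t)$ below the layer and $h=h_1(t)$ above it. On the graph with parameter $\tau$ prescribe
\[
h=\delta^{-1}(k_0-k_1)(\tau)+(1-\zeta(\tau))\,h_0(\tfrac12+\delta\tau)+\zeta(\tau)\,h_1(\tfrac12+\delta\tau),
\]
where $\zeta$ is a cutoff equal to $0$ near $-T$ and to $1$ near $T$. Let $w^\delta$ be the solution of (\ref{conf}) that equals $w_0$ below the layer.

The graphs converge smoothly to a slice as $\delta\to0$. Hence, in the coordinates $(x,\tau)$, the field $\delta N$ and the function $\delta H$ extend smoothly to $\delta=0$, with values $(\bar a\,\partial_\tau S)^{-1}\partial_\tau$ and $0$. Multiplying (\ref{conf}) by $\delta$, we see that $w^\delta$ converges smoothly on $\Sigma\times[-T,T]$ to the solution of
\[
\partial_\tau w=(w_*-\bar w_0)k_0-(w_*-\bar w_1)k_1,\qquad w(\cdot,-T)=\bar w_0 .
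\]
This solution rises from $\bar w_0$ to $w_*$ and then falls to $\bar w_1$. Above the layer $w^\delta$ and $w_1$ solve the same equation, so $w^\delta-w_1\to0$ there in $C^\infty$. In particular $|w^\delta-1|<\ve$ everywhere for small $\delta$.

\smallskip
\emph{Step 2: exact matching.} Use a fixed cutoff in $t$, with derivative supported in the interior of $I$, to define $w$ equal to $w^\delta$ below $I$ and to $w_1$ above $I$. Then $w\to w_1$ smoothly near $\Sigma\times I$.

In the metric $w_1^{-2}g$, the Jacobi operator $\mathcal J=\Delta+|A|^2+\mathrm{Ric}(N,N)$ of the slice $t\in I$ satisfies $\mathcal J(a/w_1)=m\,h_1'(t)<0$. By the maximum principle $\mathcal J$ has no kernel, so it is invertible. For small $\delta$ and each $t\in I$, the implicit function theorem gives a unique graph near $\Sigma\times\{t\}$ with mean curvature $h_1(t)$ in the metric $w^{-2}g$. These graphs depend smoothly on $t$, and they converge to the slices in $C^1(\Sigma\times I)$. So they form a foliation. For $t$ near $\partial I$ the slice itself has mean curvature $h_1(t)$, and by uniqueness it is the graph.

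We replace the slices over $I$ by these graphs. All leaves remain transverse to $\partial_t$, which gives the homotopy. The mean curvature is non-zero where $k_0>0$, if $\delta$ is small.
\end{proof}

\begin{corollary}\label{product}
Any $\ve$-pairs with foliation $\cP$, given near $\Sigma\times\{0\}$ and near $\Sigma\times\{1\}$, extend as germs to an $\ve$-pair on $\Sigma\times[0,1]$ whose foliation is homotopic to $\cP$ relative to the boundary. If $X$ fibers over the circle, it carries a non-minimal $\ve$-pair for every $\ve$.
\end{corollary}

\begin{proof}
Solving (\ref{conf}) with $h=0$, and with $w=1$ on a given slice, yields an $\ve$-pair near that slice. Subdivide $[0,1]$, or the circle, so that each closed piece has a neighborhood carrying an $\ve$-pair. In the first case use the given pairs for the two extreme pieces. Apply Lemma~\ref{glue} in thin disjoint slabs around the subdivision points.
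\end{proof}

The torus and the Klein bottle fiber over the circle, so Theorem~\ref{main} holds for $n=2$.

\section{Almost Euclidean Reeb components.}\label{sec:reeb}

Let $n\geq3$, and let $\gamma\subset X$ be an embedded closed curve of length $L$. Tubular coordinates $(x,z)\in\R^m\times\R$ around $\gamma=\{x=0\}$ are \emph{adapted} if $g=|dx|^2+dz^2$ at the points of $\gamma$, and the coordinates are defined up to an identification $(x,z)\sim(\mathsf Ax,z+L)$ with $\mathsf A\in O(m)$. We write $\rho=|x|$.

\begin{lemma}\label{reeb}
Given adapted coordinates, $\ve>0$ and $\sigma\in\{\pm1\}$, there are arbitrarily small $r_*>0$ for which a neighborhood of $\{\rho\leq r_*\}$ carries a non-minimal $\ve$-pair with the following properties. Near $\rho=r_*$ the foliation is defined by $\sigma\,d\rho$, and its positive defining form is nowhere a negative multiple of $dz$.
\end{lemma}

\begin{proof}
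We may take $\sigma=1$. The other case follows by reversing both $z$ and the transverse orientation.

We start with a Euclidean model. Let $0<\eta<\frac14$. Choose a smooth non-decreasing function $\theta(\rho)$ equal to $\arcsin\rho$ for $\rho\leq1-\eta$, less than $\frac\pi2$ for $\rho<1$, and equal to $\frac\pi2$ for $\rho\geq1$. The form $\sin\theta\,d\rho+\cos\theta\,dz$ is smooth and integrable. For $\rho\leq1-\eta$ its leaves are the spherical caps $z=z_0+\sqrt{1-\rho^2}$, so $w=1$ solves (\ref{conf}) there with $h=-1$. Continue $w=w(\rho)$ with $h=-1$. Putting $w=(\sin\theta)^{1/m}W$ turns the equation into
\[
W'=\frac{m-1}{m\rho}\,W-(\sin\theta)^{-n/m}.
\]
Its coefficients are bounded on $[1-\eta,1+2\eta]$, independently of $\eta$. Hence $w=1+O(\eta)$ for $\rho\leq1+2\eta$. Fix $\eta$ so that $|w-1|<\ve/2$ there.

Now divide the adapted coordinates by a small $r>0$. As $r\to0$, the metrics $r^{-2}g$ converge to the Euclidean one on $\{\rho\leq2\}$, with all derivatives and uniformly in $z$. The linearized mean curvature operator of a Euclidean graph is elliptic with no zeroth order term, so it is invertible under Dirichlet conditions. By the implicit function theorem, each cap over $\{\rho\leq\frac34\}$ can be perturbed, with fixed boundary, to a unique nearby graph with mean curvature $-1$ for $r^{-2}g$. These graphs depend smoothly on $z_0$. They converge to the caps together with all derivatives in $(x,z_0)$, uniformly.

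Cut off the perturbation between $\rho=\frac12$ and $\rho=\frac23$. This gives foliations that converge smoothly to the model, equal it for $\rho\geq\frac23$, and have mean curvature $-1$ for $\rho\leq\frac12$. By uniqueness they respect the identification, and so they descend to $X$.

Put $w=1$ for $\rho\leq\frac12$, and continue $w$ by (\ref{conf}) for the metric $r^{-2}g$ with $h=-1$. For small $r$ the normal flow crosses $\{\frac12\leq\rho\leq1+2\eta\}$ in uniformly bounded time. Thus $w$ converges uniformly to the model solution. The notion of an $\ve$-pair is invariant under scaling of $g$, so we can take $r_*=(1+\eta)r$.
\end{proof}

\section{Making a divergence-free field orthogonal to the leaves.}\label{sec:orth}

Let $K\subset O\subset X$, with $K$ compact and $O$ open. We call a diffeomorphism of $X$ \emph{admissible} if it is isotopic to the identity and equals the identity outside $O$.

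\begin{proposition}\label{orth}
Let $\cF$ be a foliation of $X$, and let $J$ be a divergence-free field on $O$ that is positively transverse to $\cF$. There are an admissible $\psi$, as $C^0$-close to the identity as we wish, and a divergence-free field $J'$ near $K$ that is a positive multiple of $N_{\psi^*\cF}$. If $|J-N_\cF|\leq\ve\leq\ve(n)$, we can also achieve $|J'-J|\leq C(n)\sqrt\ve$ on $K$.
\end{proposition}

The proof is an iteration of the following step.

\begin{lemma}\label{step}
Let $\cF$ and $J$ be as above. Let $G$ be a metric on $O$, and let $b,y\in C^\infty(O)$ with $dy\neq0$ on $\supp b$. Suppose that $J$ is orthogonal to $\cF$ for the metric $G+b^2dy^2$. Given $\eta>0$, there are an admissible $\psi$, $\eta$-close to the identity in $C^0$, and a divergence-free field $J'$ near $K$, positively transverse and $G$-orthogonal to $\psi^*\cF$, such that
\[
|J'-J|_G\leq\big(\sqrt2\,|b|\,|dy|_G+\eta\big)\,|J|_G\quad\text{on }K.
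\]
\end{lemma}

\begin{proof}
In this proof gradients, pointwise norms and $\sharp$ refer to $G$, while divergences and integrals still refer to $g$. Fix a smooth compact domain $\Omega\subset O$ with $K$ in its interior; if $K=X$ then $\Omega=X$. Treating components separately, we may assume that $\Omega$ is connected.

The form $\alpha=(G+b^2dy^2)(J,\cdot)$ defines $\cF$ on $O$. Let $\Phi_s$ be the flow of a field $Z$ on $X$ that equals $J/\alpha(J)$ near $\Omega$. Put $\beta_s=\Phi_s^*\alpha$ on $\Omega$ for small $|s|$. Extend this family smoothly to $s\in\R$, so that it is locally constant for large $|s|$. Since $\alpha(Z)=1$, for a small function $\phi$ the map $\psi(x)=\Phi_{\phi(x)}(x)$ satisfies
\begin{equation}\label{pull}
\psi^*\alpha=d\phi+\beta_\phi .
\end{equation}
We look for $\phi$ and $\mu>0$ such that $J'=\mu\,(d\phi+\beta_\phi)^\sharp$ is divergence-free.

\smallskip
\emph{Step 1: an approximate solution.} Near $\supp b$ write $J=J^T+e\nabla y$ with $dy(J^T)=0$, and put
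\[
c=b|dy|,\qquad k=\frac{c\sqrt{2+c^2}}{1+c^2},\qquad \mu(x,\theta)=1+k\cos\theta .
\]
Then $|k|<1$ and $|k|\leq\sqrt2|c|$. The mean of $1/\mu$ in $\theta$ is $(1-k^2)^{-1/2}=1+c^2$. Hence
\[
P(x,\theta)=e\int_0^\theta(\mu^{-1}-1-c^2)\,d\theta'
\]
is periodic in $\theta$. Both $k$ and $P$ extend by zero to $O$. Since $\alpha^\sharp=J^T+(1+c^2)e\nabla y$, we have
\begin{equation}\label{cell}
\mu\,(\alpha+\partial_\theta P\,dy)^\sharp=\mu J^T+e\nabla y=J+k\cos\theta\,J^T .
\end{equation}
From now on we evaluate at $\theta=\lambda y(x)$ with $\lambda$ large. Constants do not depend on $\lambda$. The field
\[
J_\lambda=J+\dv\big(\lambda^{-1}k\sin(\lambda y)\,|dy|^{-2}J^T\wedge\nabla y\big)=J+k\cos(\lambda y)J^T+O(\lambda^{-1})
\]
is divergence-free. For $\phi=\lambda^{-1}P(x,\lambda y)+v$ we can write
\[
J'=J_\lambda+\mu\nabla v+E(x,v).
\]
Here $E(x,s)$ is a smooth bounded function of $(x,\theta,\lambda^{-1},s)$, periodic in $\theta$. By (\ref{cell}) it vanishes when $\lambda^{-1}=s=0$. Thus $E=\lambda^{-1}E_1+sE_2$, where $E_1,E_2$ and their first derivatives in these variables are bounded.

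\smallskip
\emph{Step 2: the correction.} Let $l(s)=\operatorname{sign}(s)\log(1+|s|)$. We claim that there is $v\in H^1(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega d\xi\big(\mu\nabla v+E(x,v)\big)=0\quad\text{for all }\xi\in H^1(\Omega),\qquad\int_\Omega l(\lambda v)=0 .
\end{equation}
Indeed, replace $E(x,v)$ by $E(x,\bar v)$ with $\bar v\in L^2$. The resulting linear problem determines $v$ up to a constant, and the last condition determines this constant uniquely and continuously. Since $E$ is bounded, $\bar v\mapsto v$ is a continuous map of $L^2$ with relatively compact image. Schauder's fixed point theorem proves the claim.

Put $V=\lambda v$, so that $|\lambda E|\leq C(1+|V|)$. The test function $\xi=V/(1+|V|)$ gives $\|d\,l(V)\|_2^2\leq C\|d\,l(V)\|_1$. By the Poincar\'e inequality, $\|l(V)\|_2\leq C$. Therefore
\[
\Vol\{|V|>M\}\leq C\log^{-2}(1+M).
\]
The test function $\xi=V$ and the Sobolev inequality give $\|V\|_p\leq C(1+\|V\|_2)$ for some $p>2$. By H\"older's inequality,
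\[
\|V\|_2\leq CM+C\Vol\{|V|>M\}^{\frac12-\frac1p}\,(1+\|V\|_2).
\]
Taking $M$ large we obtain $\|V\|_2\leq C$.

Now $V$ solves $\dv(\mu\nabla V+VE_2+E_1)=0$. We regard this as a linear, uniformly elliptic equation with bounded coefficients. The interior De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} bounds $V$ in $C^{0,\gamma}$ on compact subsets of the interior of $\Omega$, with $\gamma>0$ and the bound independent of $\lambda$.

For $x_0$ in such a subset, consider $\widetilde V(x')=V(x_0+x'/\lambda)-V(x_0)$ on the unit ball of a chart. Then $|\widetilde V|\leq C\lambda^{-\gamma}$, and in the rescaled variable
\[
\dv\big(\mu\nabla\widetilde V+\lambda^{-1}(E_1+VE_2)\big)=0 .
\]
The coefficients and $E_1+VE_2$ are now bounded in $C^{0,\gamma}$. The Schauder estimate \cite[Theorem 8.32 and Corollary 8.36]{GT} gives $|dv(x_0)|=|d\widetilde V(0)|\leq C\lambda^{-\gamma}$. By bootstrapping, $v$ is smooth in the interior.

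\smallskip
\emph{Step 3: conclusion.} By (\ref{weak}), $J'$ is divergence-free in the interior of $\Omega$. On compact subsets of the interior, $\phi=O(\lambda^{-1})$ and $J'=J+k\cos(\lambda y)J^T+o(1)$. This gives the estimate in the statement. Moreover, near $\supp b$,
\[
1+d\phi(Z)=\frac{|J^T|^2+\mu^{-1}e^2|dy|^2}{\alpha(J)}+o(1),
\]
and elsewhere $1+d\phi(Z)=1+o(1)$. So this quantity has a positive lower bound.

Let $\zeta$ be a cutoff with compact support in the interior of $\Omega$ and equal to $1$ near $K$. For large $\lambda$ we have $1+Z(t\zeta\phi)>0$ for all $t\in[0,1]$. The maps $\psi_t(x)=\Phi_{t\zeta\phi(x)}(x)$ are then local diffeomorphisms of $X$ with $\psi_0=\mathrm{id}$, and hence they are diffeomorphisms. By (\ref{pull}), $\psi=\psi_1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{orth}]
Let $N=N_\cF$, and let $\pi$ be the projection onto $T\cF$ along $J$. The field $J$ is orthogonal to $\cF$ for the metric
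\[
G=\Lambda\Big(g(\pi\,\cdot,\pi\,\cdot)+\frac{g(N,\cdot)^2}{g(N,J)^2}\Big).
\]
Choose the constant $\Lambda$ so that $G>g$ near $K$. When $|J-N|\leq\ve\leq\ve(n)$ we can take $\Lambda=1+C(n)\ve$, and then $G\leq(1+C'(n)\ve)g$.

Following Nash \cite{Na}, write $G-g=\sum_jb_j^2dy_j^2$ near $K$. The sum is finite, $dy_j\neq0$ on $\supp b_j$, and at most $n(n+1)^2/2$ of the $b_j$ are non-zero at any point. To see this, note that near each point a positive definite form is a combination, with smooth positive coefficients, of $n(n+1)/2$ squares of linear coordinate differentials. One then uses a partition of unity $\sum\zeta_i^2=1$ of multiplicity at most $n+1$.

Apply Lemma~\ref{step} once for each $j$ to remove the terms $b_j^2dy_j^2$ in turn, shrinking $O$ around $K$ each time. The last field is $g$-orthogonal to the last foliation. In the quantitative case all the intermediate metrics lie between $g$ and $4g$. So the $j$-th step changes the field by at most $2(\sqrt2|b_j||dy_j|+\eta)$ times its length. By the Cauchy--Schwarz inequality,
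\[
\sum_j|b_j||dy_j|\leq C(n)\sqrt{\operatorname{tr}_g(G-g)}\leq C(n)\sqrt\ve .
\]
Taking $\eta$ small finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{taut}]
Let $\cF$ be minimal for $g_1$, and let $g$ represent the given conformal class. The $g_1$-unit normal multiplied by $dV_{g_1}/dV_g$ is divergence-free for $g$. Proposition~\ref{orth} with $K=O=X$, together with (\ref{conf}), shows that $\psi^*\cF$ is minimal for $|J'|^{2/m}g$.

If $n\geq4$ and $\chi(X)=0$, then $X$ has a foliation with all leaves dense, by Meigniez \cite[Theorem A and its corollary]{Me}. A foliation without compact leaves is minimal for some metric; see \cite{Su}, and \cite[Theorem 5.3]{MP} for the non-orientable case.
\end{proof}

\section{The proof of Theorem~\ref{main}.}\label{sec:main}

Let $n\geq3$, and let $\cF_0$ be a foliation of $X$. By Lemma~\ref{dense} we may assume that $U=U(\cF_0)$ is dense. We write $N_j$ for $N_{\cF_j}$. Fix a small $\ve>0$. In this section $C$ denotes constants that depend only on $(X,g)$. We will prove the theorem with $C\sqrt\ve$ in place of $\ve$, which is enough.

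The construction has two small parameters, $\ell$ and $\delta$. We choose $\ell$ after all the data of Section~\ref{sec:sources}, and $\delta$ after the curves of Section~\ref{sec:curves}.

\subsection{Placing sources and sinks.}\label{sec:sources}

\begin{lemma}
There are $f\in C_c^\infty(U)$ with $f\not\equiv0$ and a smooth field $Z_0$ with $|Z_0|<\ve$, such that $\dv N_0=f+\dv Z_0$. In particular $\int_Xf=0$.
\end{lemma}

\begin{proof}
By a partition of unity, it suffices to treat a function $F$ supported in a foliation chart $(x,t)$, with $dV=j\,dx\,dt$. In this chart $U$ corresponds to a dense open set of values of $t$. Cut the $t$-axis into intervals $I_i$ of length $\eta$. Choose bump functions $\zeta_i(t)\geq0$ of integral $1$, compactly supported in the part of the interior of $I_i$ that corresponds to $U$. Put
\[
jf=\sum_i\zeta_i(t)\int_{I_i}jF\,dt',\qquad Z_0=j^{-1}\Big(\int_{-\infty}^tj(F-f)\,dt'\Big)\partial_t .
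\]
For small $\eta$ these have compact support in the chart, $F=f+\dv Z_0$ and $|Z_0|=O(\eta)$. If the resulting sum $f$ vanishes identically, we add to it the divergence of a small field supported in $U$.
\end{proof}

We next fix the profile of the tubes. Let $p\not\equiv0$ be the square of a smooth function supported in $[-1,1]$, with $p\leq1$. It is chosen independently of $\ve$. Then choose the following, in this order.
\begin{itemize}
\item A number $R\geq4$ with $R^{1-m}<\ve$.
\item A non-increasing cutoff $\chi(y)$, equal to $1$ for $y\leq R/2$ and to $0$ for $y\geq R$, with $|\chi'|\leq4/R$. Put $A(y)=y^{1-m}\chi(y)$.
\item A smooth function $\theta\colon[1,\infty)\to[0,\frac\pi2]$ with $|\sin\theta-A|<\ve$, equal to $\frac\pi2$ on $[1,1+3\eta]$ for some small $\eta>0$, and equal to $0$ on $[R,\infty)$. Put $B(y)=y^{1-m}\int_y^\infty s^m(\cos\theta)'(s)\,ds$.
\item A number $\kappa>0$ with $\kappa\,(1+\|p'\|_\infty)(R+\|B\|_\infty)<\ve$.
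\end{itemize}
The field $y^{1-m}\partial_y$ is the horizontal part of the unit normal to a family of vertically translated half-catenoids. Outside each tube, the leaves will imitate these.

Let $\omega$ be the area of the unit sphere of $\R^m$. For small $\ell>0$ put
\[
q=\omega\,\kappa^{m-1}\ell^m\int_\R p^{m-1}.
\]
This will be the flux of one tube, up to $O(\delta)$. Note that $\ell/q^{1/n}\to0$ as $\ell\to0$.

\begin{lemma}\label{points}
For small $\ell$ there are finitely many points $o_i$, in a compact subset of $U$ independent of $\ell$, and signs $\sigma_i=\pm1$, with the following properties.
\begin{enumerate}
\item $\sum_i\sigma_i=0$, and the number of points is positive and at most $q^{-1}\int|f|$.
\item The mutual distances are at least $a=c_fq^{1/n}$, where $c_f>0$ is independent of $\ell$.
\item The point masses $q\sigma_i$ at $o_i$ add up to a measure that converges weakly to $f\,dV$ as $\ell\to0$.
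\end{enumerate}
\end{lemma}

\begin{proof}
Take the Voronoi cells $Q$ of a maximal $q^{1/2n}$-separated subset of $X$. There are $O(q^{-1/2})$ of them. In the ball of radius $\frac14q^{1/2n}$ about the center of $Q$, place $\lfloor q^{-1}|\int_Qf|\rfloor$ points, carrying the sign of $\int_Qf$. Since $f$ is bounded, they can be placed $c_fq^{1/n}$ apart. Since $\int f=0$, deleting $O(q^{-1/2})$ points makes $\sum\sigma_i=0$. Rounding and deletion change the measure by $O(q^{1/2})$ in total mass, and the diameters of the cells tend to zero.
\end{proof}

\subsection{Closed transversals through the sources.}\label{sec:curves}

Let $z$ be arclength on the orbit of $N_0$ through $o_i$, with $z(o_i)=0$. Let $x$ be geodesic normal coordinates on the leaves, centered on this orbit, with respect to a frame that is parallel in its normal bundle. The charts $(x,z)$ have a size independent of $i$ and $\ell$, and in them $g=|dx|^2+dz^2+O(\rho)$ uniformly. Put
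\[
I_i=\{x=0,\ |z|\leq3\ell\},\qquad C_i=\{\rho\leq\ell,\ |z|\leq2\ell\}.
\]

\begin{lemma}\label{tilt}
For small $\ell$ there are disjoint embedded closed curves $\gamma_i\supset I_i$, a foliation $\cF_1$ and a field $J_1$ on $X$ such that:
\begin{enumerate}
\item $\bigcup_j\gamma_j$ meets each $C_i$ only in its axis.
\item $\cF_1$ is homotopic to $\cF_0$. It equals $\cF_0$ on the $C_i$ and outside a set of volume less than $\ve$.
\item The unit tangent of each $\gamma_i$ is $N_1$.
\item $\dv J_1=\dv N_0$ and $|J_1-N_1|<\ve$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point of $U$ has a foliation box that some closed transversal crosses from bottom to top. By compactness, for small $\ell$ each $I_i$ lies inside such a box, and we reroute the transversal there so that it contains $I_i$. As $n\geq3$, general position away from the $I_i$ makes these positively transverse curves embedded and disjoint. Their union then meets a thin cylinder $\{\rho\leq\rho',\ |z|\leq2\ell\}$ around $I_i$ only in its axis. Expand this cylinder onto $C_i$ by a diffeomorphism that preserves $z$, fixes the axis and is supported in $\{\rho<2\ell,\ |z|<3\ell\}$. The images of the curves satisfy item 1.

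We now tilt the leaves near each $\gamma=\gamma_i$, slowly on a logarithmic scale. For the rest of this proof $(x,z)$ are Fermi coordinates along $\gamma$, and the implied constants may depend on $\gamma$. Near $\gamma$ the leaves of $\cF_0$ are the level sets of a circle-valued function
\[
t=z+c(z)\cdot x+O(\rho^2),
\]
where the normal field $c$ vanishes along $I_i$. Given $\eta_0,\rho_0>0$, choose $\tau\colon[0,\infty)\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[\rho_0,\infty)$, with $|\rho\tau'(\rho)|\leq\eta_0$. Define $\cF_1$ near $\gamma$ by the level sets of $t-\tau(\rho)\,c(z)\cdot x$. For small $\rho_0$ this is a foliation transverse to $\partial_z$, and items 2 and 3 hold.

Let $\mathbf n(\tau,z)$ be the Euclidean normalization of $\partial_z+(1-\tau)c(z)$. On $\{\rho\leq\rho_0\}$,
\[
N_0=\mathbf n(0,z)+O(\rho_0),\qquad N_1=\mathbf n(\tau(\rho),z)+O(\eta_0+\rho_0).
\]
Write $V=\mathbf n(\tau(\rho),z)-\mathbf n(0,z)=V'+V''\partial_z$ with $V'\in\R^m$, and put
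\[
Q_i=\Big(\frac{V'}{m-1}+\frac{V''}{m}\,\partial_z\Big)\wedge\rho\,\partial_\rho .
\]
For constant $V$, the Euclidean divergence of this bivector is $V$. Since $\rho|\nabla V|=O(\eta_0+\rho_0)$, we get $\dv Q_i=V+O(\eta_0+\rho_0)$. For small $\rho_0$ the $Q_i$ have disjoint supports. So $J_1=N_0+\sum_i\dv Q_i$ satisfies item 4 when $\eta_0$ and $\rho_0$ are small.
\end{proof}

\subsection{Turbularization with variable radius.}

Use geodesic normal coordinates on the leaves of $\cF_1$ to extend the coordinates of $C_i$ to adapted coordinates around all of $\gamma_i$. In them $\cF_1$ is defined by $dz$. Write $dV=j\,dx\,dz$. Let $L_i$ be the length of $\gamma_i$. For small $\delta>0$ and $|z|\leq L_i/2$, define $r=r_i(z)>0$ and $y$ by
\[
r^{m-1}=\frac{\delta}{L_i}+\big(\kappa\ell\,p(z/\ell)\big)^{m-1},\qquad y=\frac{\rho}{r}.
\]
Then $|r'|\leq\kappa\|p'\|_\infty$. Take $\ell$ small, and then $\delta$ small. The tubes $T_i=\{y\leq R\}$ are then embedded and disjoint, and their total volume is $O(\ell^n/q)+o(1)<\ve$. On them the metric, $N_1$ and $j$ differ by at most $\ve$ from $|dx|^2+dz^2$, $\partial_z$ and $1$. A set such as $\{y>1\}$ is understood to include $X\setminus\bigcup T_i$.

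Let $\cF_2$ equal $\cF_1$ outside the tubes. In $T_i$ we define it in three zones.
\begin{enumerate}
\item[(T1)] On $\{1\leq y\leq R\}$ it is given by $\sigma_i\sin\theta(y)\,r\,dy+\cos\theta(y)\,dz$. This form is integrable because it involves only the two functions $y$ and $z$. For $y\leq1+3\eta$ the leaves are the level sets of $y$.
\item[(T2)] On $\{\rho\leq r_*\}$, with $r_*<\min r$, it is the foliation of the $\ve$-pair given by Lemma~\ref{reeb} with sign $\sigma_i$.
\item[(T3)] In between, it is given by $\sigma_i\,d\Theta$. Here $\Theta$ is a function with $\partial_\rho\Theta>0$, equal to $\rho$ near $\rho=r_*$ and to a large constant multiple of $y$ near $y=1$.
\end{enumerate}
The defining form is nowhere a negative multiple of $dz$. Hence $\cF_2$ is homotopic to $\cF_1$, by linear interpolation.

Put $O=\{y>1\}$. On $T_i\cap O$ define
\[
Y_i=j^{-1}\Big[\big(\sigma_iA(y)-r'B(y)\big)\partial_\rho+(\cos\theta(y)-1)\,\partial_z\Big],
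\]
and extend it by zero to $O$. Since $r\,dy=d\rho-yr'dz$, our choices of $\theta$ and $\kappa$ give
\begin{equation}\label{close}
\Big|J_1+\sum_iY_i-N_2\Big|\leq C\ve\quad\text{on }O.
\end{equation}
We have $(y^{m-1}B)'=-y^m(\cos\theta)'$. So the Euclidean divergences of $-r'B\,\partial_\rho$ and $(\cos\theta-1)\partial_z$ are $\pm(r'/r)\,y\,(\cos\theta)'$, and they cancel. Therefore
\begin{equation}\label{divY}
\dv Y_i=-\sigma_i\nu_i,\qquad\text{where}\quad\nu_i=j^{-1}r^{-1}y^{1-m}|\chi'(y)| .
\end{equation}
The function $\nu_i$ is smooth on $X$ and supported in $\{R/2\leq y\leq R\}$. The integral of $j\nu_i$ over the disk at height $z$ is $\omega\,r(z)^{m-1}$. Hence $\int_X\nu_i=q+\omega\delta$ for every $i$.

\subsection{A divergence-free field close to the unit normal.}

Since $\int f=0$ and $\sum\sigma_i=0$, there is $\varphi\in C^\infty(X)$ with $\Delta\varphi=f-\sum_i\sigma_i\nu_i$.

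\begin{lemma}\label{potential}
If $\ell$ is small, and then $\delta$ is small, we have $|\nabla\varphi|\leq C\ve$.
\end{lemma}

\begin{proof}
We represent $\nabla\varphi$ by the gradient $\mathcal K$ of the Green function of $(X,g)$. This kernel is smooth off the diagonal and satisfies $|\mathcal K|\leq C\dist^{-m}$ \cite[Theorem 4.13]{Au}.

\smallskip
\emph{Step 1: one Euclidean tube.} Define $r$ and $j\nu_i$ on $\R^m\times\R$ by the formulas above. We claim that, for every $\xi_0=(x_0,z_0)$,
\begin{equation}\label{onetube}
\int_{\R^n}|\xi-\xi_0|^{-m}\,j\nu_i\,d\xi\leq CR^{1-m}\leq C\ve .
\end{equation}
Put $s=Rr$ and $s_0=s(z_0)$. Then $|s'|\leq\frac12$, and $j\nu_i\leq CR^{1-m}/s$ is supported in $\{\rho\leq s\}$. Where $|z-z_0|\leq s_0$, the function $s$ is comparable to $s_0$ and the support has volume at most $Cs_0^n$. So this part contributes at most $CR^{1-m}$. The rest contributes at most
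\[
\omega R^{1-m}\int_{|z-z_0|\geq s_0}s(z)^{m-1}|z-z_0|^{-m}\,dz .
\]
Since $\sqrt p$ is Lipschitz and bounded, and $R\kappa\leq1$,
\[
s(z)^{m-1}\leq Cs_0^{m-1}+C\big(\ell\min\{1,|z-z_0|^2/\ell^2\}\big)^{m-1}.
\]
Because $m\geq2$, each of the two terms contributes a bounded amount to the last integral. This proves (\ref{onetube}).

\smallskip
\emph{Step 2: the thin parts.} Split $\nu_i=\nu_i'+\nu_i''$ according to whether $|z|\leq\ell$ or $|z|>\ell$. Fix $\ell$ and the curves. As $\delta\to0$, the $\nu_i''$ have total mass $O(\delta)$ and their supports shrink to the disjoint curves $\gamma_i$. So there is $d_0>0$, independent of small $\delta$, such that a ball of radius $d_0$ meets at most one of these supports. If it meets one, the corresponding coordinates are $2$-bi-Lipschitz on the ball. By (\ref{onetube}), the contribution of $\sum\nu_i''$ to $|\nabla\varphi|$ is at most $C\ve+O(\delta d_0^{-m})$. This is at most $C\ve$ for small $\delta$.

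\smallskip
\emph{Step 3: the thick parts.} Each $\nu_i'$ is supported within distance $3\ell$ of $o_i$ and has mass $q+O(\delta)\leq2q$. Fix $t>0$. Using a cutoff, write $\mathcal K=\mathcal K_1+\mathcal K_2$, where $\mathcal K_1$ is supported in $\{\dist\leq2t\}$, $|\mathcal K_1|\leq|\mathcal K|$, and $\mathcal K_2$ is smooth.

We estimate the contribution of $\mathcal K_1$ at a point $\xi_0\in X$. The function $f$ contributes at most $C\|f\|_\infty t$. At most one $o_i$ is at distance less than $a/2$ from $\xi_0$, and its $\nu_i'$ contributes at most $C\ve$ by (\ref{onetube}). Since $\ell/a\to0$, any other $\nu_i'$ contributes at most
\[
Cq\dist(\xi_0,o_i)^{-m}\leq Cc_f^{-n}\int_{\{\dist(o_i,\cdot)<a/4\}}\dist(\xi_0,\cdot)^{-m}\,dV .
\]
These balls are disjoint, and for small $\ell$ the relevant ones lie within distance $3t$ of $\xi_0$. The sum is therefore at most $Cc_f^{-n}t$. We fix $t$, independently of $\ell$, so that the whole contribution of $\mathcal K_1$ is at most $C\ve$.

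Finally, let $\ell\to0$, with $\delta$ small in terms of $\ell$. By Lemma~\ref{points}, the measures $(f-\sum\sigma_i\nu_i')\,dV$ have bounded mass and tend weakly to zero. As $\mathcal K_2$ is smooth, its contribution tends to zero uniformly in $\xi_0$.
\end{proof}

On $O$ we now define
\[
J=J_1+\sum_iY_i-Z_0-\nabla\varphi .
\]
By Lemma~\ref{tilt} and (\ref{divY}),
\[
\dv J=\dv N_0-\sum_i\sigma_i\nu_i-\dv Z_0-\Big(f-\sum_i\sigma_i\nu_i\Big)=0 .
\]
By (\ref{close}) and Lemma~\ref{potential}, $|J-N_2|\leq C\ve$.

\subsection{Producing the conformal factor.}

Apply Proposition~\ref{orth} to $\cF_2$, $J$, $O$ and $K=\{y\geq1+\eta\}$. We take $\psi$ so close to the identity that
\[
W=\psi^{-1}\big(\{y\geq1+2\eta\}\big)
\]
lies in the interior of $K$ and contains $X\setminus\bigcup T_i$. Put $\cF_3=\psi^*\cF_2$. Then $W$ is a compact domain saturated by $\cF_3$. Near $W$, the foliation $\cF_3$ and the function $w=|J'|^{-1/m}$ form a $C\sqrt\ve$-pair with $h=0$.

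Since $\psi$ is the identity on $\{y\leq1\}$, the $\ve$-pairs of (T2) are unaffected. In each $T_i$, the region between $\{\rho=r_*\}$ and $\partial W$ is foliated by $\cF_3$ as a product of compact leaves, by (T1) and (T3). We have $C\sqrt\ve$-pairs near both of its boundary components. Corollary~\ref{product} fills in these regions. The result is a $C\sqrt\ve$-pair $(\cF,w)$ on all of $X$.

Put $u=-\log w$. Then $|u|\leq C\sqrt\ve$, and $\cF$ is a CMC foliation of $(X,e^{2u}g)$. It is non-minimal because of (T2). None of the modifications changed the homotopy class, so $\cF$ is homotopic to $\cF_0$. On $W$ we have $N_\cF=J'/|J'|$, so $|N_\cF-N_2|\leq C\sqrt\ve$ there. Moreover $N_2=N_0$ outside a set of volume less than $2\ve$ that contains the tubes. This completes the proof of Theorem~\ref{main}.\hfill$\Box$

\section{The proof of the Obstruction Theorem~\ref{sharp}.}\label{sec:sharp}

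Suppose that $\cF$ is a non-minimal CMC foliation of $(X,e^{2u}g)$, with mean curvature function $h$. Reversing the transverse orientation if necessary, we may assume that $\min h=-\Lambda$, where $\Lambda=\max|h|>0$. By the structure theorem of Meeks and P\'erez \cite[Theorem 1.3]{MP}, every value of $h$ is attained on a compact leaf. Let $L$ be a compact leaf with $h=-\Lambda$.

Positive Ricci curvature gives $H^1(X;\R)=0$, so the two-sided hypersurface $L$ separates $X$. Let $E$ be the side out of which $N=N_\cF$ points. By (\ref{conf}), the $g$-mean curvature of $L$ with respect to the inward normal is
\[
\Lambda e^u-N(u)\geq\Lambda e^{-c}-c .
\]
The Heintze--Karcher comparison \cite{HK} for non-negative Ricci curvature gives
\[
\frac{\Vol(E)}{\operatorname{Area}(L)}\leq\int_0^D\big(1-(\Lambda e^{-c}-c)t\big)_+^m\,dt\leq\int_0^\infty\big(1+cD-\Lambda e^{-c}t\big)_+^m\,dt=\frac{e^c(1+cD)^n}{n\Lambda}.
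\]
On the other hand, (\ref{conf}) gives $\dv(e^{mu}N)=-mh\,e^{nu}\leq m\Lambda e^{nc}$. By the divergence theorem,
\[
e^{-mc}\operatorname{Area}(L)\leq m\Lambda e^{nc}\Vol(E).
\]
Combining the two inequalities, we obtain $1\leq\frac mn\,e^{2nc}(1+cD)^n$. This contradicts the choice of $c$.\hfill$\Box$

\end{document}
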